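\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Open problem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\qq}{\mathfrak{q}}
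\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\VN}{\mathit{VN}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Taylor's theorem and characterisations of Fourier algebras]
{Taylor's theorem and characterisations of Fourier algebras on arbitrary locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of J. L. Taylor (1969) on abelian groups, we prove that, for every locally compact group $G$, a closed translation-invariant subalgebra of the Fourier--Stieltjes algebra $B(G)$ contains the Fourier algebra $A(G)$ if and only if $G$ is open in its spectrum. This answers a question of Lau and Pham, and removes the hypothesis on real elements from their main characterisation of $A(G)$. For example, a commutative semisimple Tauberian $F$-algebra is a Fourier algebra as soon as some dual semigroup is transitive on its spectrum. If the Tauberian hypothesis is removed too, one obtains exactly the closed invariant algebras between $A(G)$ and its radical in $B(G)$. We also answer two further questions of Lau and Pham, on Eberlein algebras, in the negative.
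\end{abstract}

\maketitle

\section{Introduction}

\noindent In \cite{LP}, A. T.-M. Lau and H. L. Pham characterise the Fourier algebras of locally compact groups among the $F$-algebras, continuing the work of Rieffel \cite{Rieffel} and Walter \cite{Walter74}. Their main result \cite[Theorem 4.1]{LP} concerns an $F$-algebra $A$ of functions on a group, such that all characters of $A$ are point evaluations and the left translations satisfy a natural norm inequality. It concludes that $A\cong A(G)$ under two further hypotheses: that $A$ is Tauberian, and that $A$ approximately contains a nontrivial real function. In this paper, we show in Theorem \ref{main} that the second hypothesis is superfluous, and we determine what happens without the first. With neither of them, the algebras that occur are exactly the closed translation-invariant subalgebras of $B(G)$ with
\[
 A(G)\subseteq A\subseteq \Rad A(G),
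\]
where $G$ is a locally compact group and $\Rad A(G)$ consists of the elements of $B(G)$ that are quasinilpotent modulo $A(G)$. The only Tauberian algebra among these is $A(G)$.

The key step is Theorem \ref{open}: \emph{a closed translation-invariant subalgebra $A$ of $B(G)$ contains $A(G)$ if and only if $G$ is open in the spectrum $\sigma(A)$}. When $G$ is abelian and $\sigma(A)=G$, the containment is a theorem of Taylor \cite{Taylor69}. For general $G$, the special case where $A$ is a Tauberian subalgebra of $A(G)$ and $\sigma(A)=G$ is Open problem 1 of \cite{LP}. We owe to Taylor \cite{Taylor68,Taylor73} the idea of producing an element of $A(G)$ as a residue. As there is no dual group on which to take Laplace transforms, we work instead in a thin complex tube around a Lie subquotient of $G$, and integrate over its boundary a Cauchy--Fantappi\`e form with coefficients in $A$. The tools for this are prepared in \S\ref{tubes}.

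The characterisations in \cite{LP} by Hopf--von Neumann algebras, by dual semigroups, and by noncommutative $L'$-inducing characters improve in the same way; see Corollary \ref{hopf} and Theorem \ref{dual}. Theorem \ref{local} is a local version of the main result, describing all closed translation-invariant algebras between $A(G)$ and $B(G)$. Examples \ref{radical} and \ref{werner} show that, to single out $A(G)$, one can neither drop the Tauberian hypothesis nor weaken the norm inequality to the requirement that translations be isometric.

The situation for Fourier--Stieltjes algebras is different. We show in \S\ref{FS} that conjugation-closedness can be replaced, in the characterisation given in \cite{LP}, by a condition on the spectrum, but that it cannot simply be deleted. The example which proves this also settles Open problems 2 and 3 of \cite{LP}.

\section{Preliminaries}

\noindent Results of \cite{LP} are quoted with the numbering of the arXiv version. The symbol $\cong$ denotes isometric isomorphism. For a commutative Banach algebra $A$, we write $A'$ for the dual, $\sigma(A)$ for the spectrum with the weak$^*$-topology, and $\widehat A$ for the algebra of Gelfand transforms $\hat f$. Adjoining an identity gives $A^\sharp$, whose spectrum is identified with the compact set $\sigma(A)\cup\set0$.

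For a function $f$ on a group, put $L_sf(t):=f(st)$, $R_sf(t):=f(ts)$, and $\check f(t):=f(t^{-1})$. \emph{Translation-invariant} means invariant on both sides. Let $G$ be a locally compact group with identity $e$ and left regular representation $\lambda$, and let $G_d$ be $G$ made discrete. We use the following facts from \cite{Eymard,Arsac}.
\begin{itemize}
\item The closed translation-invariant subspaces of $B(G)$ are the closed spans $A_\pi$ of the coefficients of continuous unitary representations $\pi$. The dual of $A_\pi$ is the von Neumann algebra generated by $\pi(G)$, with $\pair{\pi(s)}{f}=f(s)$.
\item Translations and $f\mapsto\check f$ are isometries of $B(G)$, and $L_sf$ and $R_sf$ are norm-continuous in $s$.
\item The ideal $A(G)=A_\lambda$ is the closure of $B(G)\cap C_c(G)$, and its spectrum is $G$.
\item Let $H$ be an open subgroup of $G$, let $N$ be a compact normal subgroup of $H$, and let $u\in A(H/N)$. The function $u^\circ$, equal to $u(sN)$ at $s\in H$ and to $0$ off $H$, belongs to $A(G)$, and $\norm{u^\circ}=\norm u$.
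\end{itemize}
The preimage in $B(G)$ of the Jacobson radical of $B(G)/A(G)$ is the closed translation-invariant ideal
\[
 \Rad A(G):=\set{f\in B(G)\colon \dist(f^k,A(G))^{1/k}\to0}.
\]

\begin{definition}
Let $A$ be a closed subalgebra of $B(G)$. We say that \emph{$G$ is open in $\sigma(A)$} if point evaluation is a homeomorphism of $G$ onto an open subset of $\sigma(A)$. If this subset is all of $\sigma(A)$, we write $\sigma(A)=G$.
\end{definition}

The next lemma is well known.

\begin{lemma}\label{easy}
Let $A$ be a closed subalgebra of $B(G)$ containing $A(G)$. Then $G$ is open in $\sigma(A)$, and $\sigma(A)=G$ if and only if $A\subseteq\Rad A(G)$.
\end{lemma}
\begin{proof}
As $A(G)$ is a closed ideal of $A$, restriction is a homeomorphism from the open set of characters not vanishing on $A(G)$ onto $\sigma(A(G))=G$. The other characters are those of $A/A(G)$. By the spectral radius formula, there are none exactly when $A\subseteq\Rad A(G)$.
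\end{proof}

An \emph{$F$-algebra} is a Banach algebra $A$ together with a W$^*$-algebra structure on $A'$ whose identity $1$ is a character of $A$. We borrow a term from Taylor \cite{Taylor73}.

\begin{definition}
For a commutative $F$-algebra $A$, we say that $1$ is \emph{critical} if it is an isolated point of $\set{x\in\sigma(A)\colon x\ge0}$.
\end{definition}

When a Banach algebra $A$ is an algebra of functions on a set $\Omega$, we write $\eta(s)\in A'$ for evaluation at $s$. Suppose that $\Omega$ is a topological space and that $A\subseteq C(\Omega)$. As in \cite{LP}, $A$ is a \emph{Tauberian algebra on $\Omega$} if $A\cap C_c(\Omega)$ is dense in $A$. A function $\phi\in C(\Omega)$ is an \emph{Eberlein function} for $A$ if, for some constant $C$,
\[
 \Big|\sum_i\alpha_i\phi(s_i)\Big|\le C\,\Big\Vert\sum_i\alpha_i\eta(s_i)\Big\Vert
\]
for all finite families $\alpha_i\in\CC$, $s_i\in\Omega$. If $A$ contains all such functions, it is an \emph{Eberlein algebra on $\Omega$}. A commutative semisimple Banach algebra $A$ is \emph{Tauberian} if $\widehat A$ is a Tauberian algebra on $\sigma(A)$.

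Finally, we need two classical theorems, for which see \cite{Tao} and \cite{Nelson}, respectively.

\begin{thm}[Gleason--Yamabe]
Let $W$ be a neighbourhood of $e$ in a locally compact group $G$. Then there are an open subgroup $H$ of $G$ and a compact normal subgroup $K$ of $H$ such that $K\subseteq W$ and $H/K$ is a connected Lie group.
\end{thm}

\begin{thm}[Nelson]
Let $\rho$ be a strongly continuous representation of a connected Lie group on a Banach space $E$. Then the \emph{analytic vectors}, i.e.\ those $v$ for which $g\mapsto\rho(g)v$ is real-analytic, are dense in $E$.
\end{thm}

\section{Tubes over Lie groups and a residue formula}\label{tubes}

\noindent In this section, $Q$ is a connected Lie group of dimension $n\ge1$, whose Lie algebra $\qq$ is given a Euclidean norm. We equip $Q\times\qq$ with the product of a left-invariant Riemannian metric and the Euclidean metric, so that $Q$ acts isometrically by $g(h,Y):=(gh,Y)$. Boundedness of differential forms and integrability of functions refer to this metric. Set $o:=(e,0)$ and
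\[
 T_r:=Q\times\set{Y\colon\abs Y<r},\qquad \Sigma_r:=Q\times\set{Y\colon\abs Y=r}.
\]
We first recall the local complexification of $Q$.

\begin{lemma}\label{tube}
For some $r_0>0$, the manifold $T_{r_0}$ has a complex structure with the following properties.
\begin{enumerate}
\item $Q$ acts by biholomorphic maps, and the tangent space $\qq$ of $Q\times\set0$ at $o$ is a real form of the tangent space of $T_{r_0}$ at $o$.
\item Let $v$ be an analytic vector for a strongly continuous representation $\rho$ of $Q$ on a Banach space $E$. Then, for some $r\in(0,r_0)$, there is a holomorphic map $\tilde v:T_r\to E$ such that $\tilde v(o)=v$ and $\tilde v(gw)=\rho(g)\tilde v(w)$ for $g\in Q$ and $w\in T_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q_\CC$ be a complex Lie group with Lie algebra $\qq_\CC$, and let $j$ be the local homomorphism from $Q$ to $Q_\CC$ induced by $\qq\subseteq\qq_\CC$. For a small open neighbourhood $V$ of $e$ and small $r_0$, the map $\kappa(h,Y):=j(h)\exp(\ii Y)$ is a diffeomorphism of $V\times\set{\abs Y<r_0}$ onto an open subset of $Q_\CC$. The charts $w\mapsto\kappa(g^{-1}w)$, for $g\in Q$, cover $T_{r_0}$. Their transition maps are left translations by elements of $j(VV^{-1})$, and so are holomorphic. This defines a complex structure satisfying (i).

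In exponential coordinates on $Q_\CC$, the submanifold $Q\times\set0$ corresponds near $o$ to $\qq\subseteq\qq_\CC$. Hence the power series of $Z\mapsto\rho(\exp Z)v$ gives a holomorphic map $\Phi$ on a neighbourhood $V_1\times\set{\abs Y<r}$ of $o$, with $\Phi(h,0)=\rho(h)v$. Take a connected open $V_2\ni e$ with $V_2V_2\subseteq V_1$. For $g\in V_2$, the holomorphic maps $w\mapsto\Phi(gw)$ and $w\mapsto\rho(g)\Phi(w)$ on $V_2\times\set{\abs Y<r}$ agree on $V_2\times\set0$, and therefore coincide. So the equivariant map $\tilde v(g,Y):=\rho(g)\Phi(e,Y)$ agrees with $\Phi$ on $V_2\times\set{\abs Y<r}$. By equivariance, it is holomorphic on all of $T_r$.
\end{proof}

For $n$-tuples $b$ and $h$ of smooth functions with values in a commutative Banach algebra, write $b\cdot h:=\sum_jb_jh_j$ and
\[
 \omega(b,h):=\sum_{j=1}^n(-1)^{j-1}b_j\dd b_1\wedge\dots\wedge\widehat{\dd b_j}\wedge\dots\wedge\dd b_n\wedge\dd h_1\wedge\dots\wedge\dd h_n,
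\]
where the hat marks an omitted factor. This is the Cauchy--Fantappi\`e form; such forms with Banach algebra coefficients are familiar from the holomorphic functional calculus \cite{Bourbaki}. Hypersurfaces below are oriented as boundaries of complex domains. By Stokes' theorem in $\CC^n$,
\[
 \gamma_n:=\int_{\abs z=1}\omega(\bar z,z)=n\int_{\abs z<1}\dd\bar z_1\wedge\dots\wedge\dd\bar z_n\wedge\dd z_1\wedge\dots\wedge\dd z_n\ne0 .
\]
The following is the multidimensional logarithmic residue formula (see \cite{AY}). We include a proof because $\overline{T_r}$ need not be compact.

\begin{lemma}\label{residue}
Let $0<r<r_1\le r_0$. Let $h:T_{r_1}\to\CC^n$ and $\psi:T_{r_1}\to\CC$ be holomorphic, and let $b:\Sigma_r\to\CC^n$ be smooth with $b\cdot h=1$. Suppose that:
\begin{enumerate}
\item $h$ and $\mathrm dh$ are bounded on $\overline{T_r}$, and $b$ and $\mathrm db$ are bounded on $\Sigma_r$;
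\item $h$ has finitely many zeros in $\overline{T_r}$, its Jacobian is nonzero at each of them, and $\abs h$ is bounded away from $0$ on the complement in $\overline{T_r}$ of a compact set;
\item $\psi$ is integrable on $T_r$ and on $\Sigma_r$.
\end{enumerate}
Then
\[
 \int_{\Sigma_r}\psi\,\omega(b,h)=\gamma_n\sum_{w\in T_r,\ h(w)=0}\psi(w).
\]
\end{lemma}
\begin{proof}
As $h$ has no zero on $\Sigma_r$, its zeros in $\overline{T_r}$ lie in $T_{r'}$ for some $r'\in(0,r)$. Take a smooth function $\chi$ that vanishes on $[0,r']$ and has $\chi(r)=1$. Off the zeros of $h$, set
\[
 b^0(g,Y):=\chi(\abs Y)\,b(g,rY/\abs Y),\qquad \beta:=b^0+(1-b^0\cdot h)\frac{\bar h}{\abs h^2},
\]
with $b^0:=0$ on $T_{r'}$. Then $\beta\cdot h=1$, $\beta=b$ on $\Sigma_r$, and $\beta=\bar h/\abs h^2$ near the zeros. By (i) and (ii), the form $\omega:=\omega(\beta,h)$ is bounded outside a compact set. It is closed, being the pull-back under $(\beta,h)$ of a holomorphic form of top degree on the complex hypersurface $\set{(\xi,z)\in\CC^{2n}\colon\xi\cdot z=1}$. Also, $\mathrm d\psi\wedge\mathrm dh_1\wedge\dots\wedge\mathrm dh_n=0$, since this form has type $(n+1,0)$. Thus $\psi\omega$ is closed.

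The metric on $Q$ is complete, so there are $\theta_m\in C_c^\infty(Q)$ with $0\le\theta_m\le1$ and $\abs{\mathrm d\theta_m}\le1$ that are eventually equal to $1$ on each compact set. Near a zero $w$, we use $z:=h$ as a holomorphic coordinate, and let $S_{w,\varepsilon}$ be the small sphere $\abs z=\varepsilon$. For large $m$, Stokes' theorem gives
\[
 \int_{\Sigma_r}\theta_m\psi\omega-\sum_w\int_{S_{w,\varepsilon}}\psi\omega=\int_{T_r}\mathrm d\theta_m\wedge\psi\omega .
\]
By (iii) and dominated convergence, as $m\to\infty$ the first integral tends to $\int_{\Sigma_r}\psi\omega$ and the last one tends to $0$. On $S_{w,\varepsilon}$, we have $\omega=\varepsilon^{-2n}\omega(\bar z,z)$, and so $\int_{S_{w,\varepsilon}}\psi\omega\to\gamma_n\psi(w)$ as $\varepsilon\to0$.
\end{proof}

\section{Invariant subalgebras that contain the Fourier algebra}

\noindent Let $A$ be a closed translation-invariant subalgebra of $B(G)$. In this section, we shall determine when $A(G)\subseteq A$.

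We recall what is known. A conjugation-closed $A$ that separates points contains $A(G)$ if it is weak$^*$-closed, and equals $A(G)$ if it is contained in $A(G)$; see \cite{BLS,TT}. The algebra of functions in $A(\TT)$ whose negative Fourier coefficients vanish shows that some substitute for conjugation-closedness is needed. Suppose then that $\sigma(A)=G$. For abelian $G$, the containment $A(G)\subseteq A$ was proved by Rieffel \cite{Rieffel} for Tauberian $A$, and by Taylor \cite{Taylor69} in general; a local form belongs to Taylor's theory of critical points \cite{Taylor73}. Lau and Pham proved it when the identity component of $G$ is compact \cite[Corollary 3.7]{LP}, and, for any $G$, when $A$ is Tauberian and approximately contains a nontrivial real function \cite[Theorem 3.6]{LP}.

In the next three lemmas, we assume only that $G$ is open in $\sigma(A)$. We regard $G$ as an open subset of the compact space $X:=\sigma(A)\cup\set0$, and the elements of $A^\sharp$ as continuous functions on $X$. We fix a relatively compact open neighbourhood $U$ of $e$ in $G$. For a compact subgroup $N$, set
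\[
 A_N:=\set{f\in A\colon R_kf=f\ (k\in N)}.
\]

\begin{lemma}\label{peak}
There exist an open subgroup $H$ of $G$ and a compact normal subgroup $N$ of $H$, with $N\subseteq U$, such that:
\begin{enumerate}
\item $Q:=H/N$ is a connected Lie group, which acts faithfully on $A_N$ by right translations;
\item for some $p\in A_N$ and $\delta>0$, we have $\abs{p(e)-1}<\delta$ and $\abs{p-1}>4\delta$ on $X\setminus U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $x\in X\setminus U$ is a contraction in the von Neumann algebra $A'$, and $x\ne1$. So some normal state $p_x\in A$ has $p_x(x)\ne1$, and hence $\operatorname{Re}p_x(x)<1$. Since $X\setminus U$ is compact, the average $p_0$ of finitely many of these states satisfies $\operatorname{Re}p_0\le1-5\delta$ on $X\setminus U$ for some $\delta>0$, while $p_0(e)=1$.

Choose $H$ and $K$ by the Gleason--Yamabe theorem so that $\norm{R_kp_0-p_0}<\delta$ for $k\in K$. Then $p:=\int_KR_kp_0\dd k\in A_K$ satisfies the inequalities in (ii). As $K$ is normal in $H$, the group $H$ acts on $A_K$ by right translations. Let $N$ be the kernel of this action. It is a closed normal subgroup of $H$ containing $K$, and $A_N=A_K$. If $s\in N$, then $p(s)=p(e)$, and so $s\in U$. Thus $N$ is compact. Finally, $H/N$ is a connected Lie group, being a quotient of $H/K$.
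\end{proof}

We keep this notation. For $f\in A_N$, $s\in G$, and $g\in Q$, the value $f(sg)$ is well defined. Let $\Acal$ be the dense subspace of analytic vectors for the action $R$ of $Q$ on $A_N$. It is invariant under $R_g$ for $g\in Q$, and under $L_s$ for $s\in G$, since $L_s$ commutes with $R$. We write $Zv$ for the derived action of $Z\in\qq_\CC$ on $v\in\Acal$. When $n:=\dim Q\ge1$, we fix a basis $Z_1,\dots,Z_n$ of $\qq$, and set
\[
 J_f(s):=\det\big[(Z_if_j)(s)\big]_{i,j}\qquad(f=(f_1,\dots,f_n)\in\Acal^n,\ s\in G).
\]

\begin{lemma}\label{fibre}
Suppose that $n\ge1$. Then there exist $f\in\Acal^n$ and $c\in\CC^n$ such that:
\begin{enumerate}
\item $\abs{f_1-c_1}>2\delta$ on $X\setminus U$;
\item $S:=\set{s\in G\colon f(s)=c}$ is a union of finitely many distinct cosets $t_1N,\dots,t_mN\subseteq U$, where $m\ge1$, and $J_f$ has no zero on $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
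We \emph{claim} that, for each $s\in G$, there is an $f\in\Acal^n$ with $J_f(s)\ne0$. Otherwise, the linear map $v\mapsto((Z_iv)(s))_i$ from $\Acal$ to $\CC^n$ is not onto. So there is a nonzero $Z=Z'+\ii Z''$, with $Z',Z''\in\qq$, such that $(Zv)(s)=0$ for all $v\in\Acal$. Applying this to the left translates of $v$ gives $Zv=0$ for all $v\in\Acal$. For $v\in\Acal$, the bounded smooth map
\[
 \Phi(x+\ii y):=R_{\exp xZ'}R_{\exp yZ''}v\qquad(x,y\in\RR)
\]
then satisfies $(\partial_x+\ii\partial_y)\Phi=R_{\exp xZ'}ZR_{\exp yZ''}v=0$. By Liouville's theorem, $\Phi$ is constant. Hence the one-parameter groups generated by $Z'$ and $Z''$ act trivially on $\Acal$, and so on $A_N$. Faithfulness gives $Z=0$, a contradiction.

Cover $U$ by cosets $s_1H,\dots,s_lH$, where $s_1=e$. By the claim, each $f\mapsto J_f(s_k)$ is a nonzero polynomial function on the vector space $\Acal^n$, and hence so is their product. A line through a point where this product is nonzero contains only finitely many of its zeros, so the product is nonzero on a norm-dense set. We may therefore choose $f\in\Acal^n$ with $J_f(s_k)\ne0$ for all $k$, and with $f_1$ so close to $p$ that
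\[
 \abs{f_1(e)-1}<\delta\qquad\text{and}\qquad\abs{f_1-1}>3\delta\ \text{ on }X\setminus U .
\]

Consider the $n$-dimensional manifold $W:=\bigcup_ks_kH/N$, a finite disjoint union of copies of $Q$. Both $f$ and $J_f$ are real-analytic on $W$, and $J_f$ vanishes identically on no component. So the zero set $W_0$ of $J_f$ is a null set. Since $J_f(e)\ne0$, there is a real-linear map $P:\CC^n\to\RR^n$ such that $P\circ f$ is a local diffeomorphism at $eN$. The set $P(f(W_0))$ is null in $\RR^n$. Hence there is a point $t\in W$ with $f(t)\notin f(W_0)$, so close to $eN$ that $\abs{f_1(t)-1}<\delta$.

Put $c:=f(t)$. Then (i) holds. It follows that $S$ is a nonempty compact subset of $U$, and that $S/N\subseteq W\setminus W_0$. Since $f$ is an immersion at each point of $W\setminus W_0$, the compact set $S/N$ is discrete, and so finite.
\end{proof}

\begin{lemma}\label{bump}
The algebra $A$ contains a nonzero, nonnegative function that vanishes on $G\setminus UU^{-1}$.
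\end{lemma}
\begin{proof}
If $n=0$, then $N=H$ is a compact open subset of $\sigma(A)$ contained in $U$. Its characteristic function belongs to $A$ by Shilov's idempotent theorem.

Suppose that $n\ge1$, and take $f$, $c$, and $t_1,\dots,t_m$ from Lemma \ref{fibre}. Define a bounded linear map $\Theta:A(Q)\to B(G)$ by
\[
 (\Theta u)(s):=\sum_{k=1}^mu^\circ(s^{-1}t_k)\qquad(s\in G).
\]
Let $E:=A(Q)\cap L^1(Q)$ with the sum of the two norms, where $L^1(Q)$ is taken with respect to left Haar measure. It suffices to prove that $\Theta(E)\subseteq A$. Indeed, since $N\subseteq U$, there is a $u\in E$ such that $u\ge0$, $u(e)>0$, and $u^\circ=0$ off $U$, and then $\Theta u$ is as required. Right translation is a strongly continuous representation of $Q$ on $E$. So, by Nelson's theorem, we need only show that $\Theta u\in A$ when $u$ is an analytic vector of $E$. Fix such a $u$.

The group $Q$ acts on $A_N^\sharp$ by isometric automorphisms $R_g$. For some $r_1>0$, Lemma \ref{tube} provides holomorphic maps
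\[
 F:=(\tilde f_1-c_1,\dots,\tilde f_n-c_n):T_{r_1}\to(A_N^\sharp)^n,\qquad \psi:w\mapsto\tilde u(w)(e),\ T_{r_1}\to\CC,
\]
with $F(gw)=R_gF(w)$. For $s\in G$, define a holomorphic map $h_s:T_{r_1}\to\CC^n$ by $h_s(w):=F(w)(s)$. Then
\begin{equation}\label{equiv}
 h_s(g,Y)=F(e,Y)(sg),\qquad h_s(g,0)=f(sg)-c,\qquad\psi(g,Y)=\tilde u(e,Y)(g).
\end{equation}
By Lemma \ref{tube}(i), the complex Jacobian of $h_s$ at $o$, in the basis $Z_1,\dots,Z_n$, is $J_f(s)$.

We \emph{claim} that, for all small $r\in(0,r_1)$,
\begin{align}
 \abs{F_1(e,Y)(x)}&>\delta &&(\abs Y\le r,\ x\in X\setminus U),\label{far}\\
 F(e,Y)(x)&\ne0 &&(0<\abs Y\le r,\ x\in X).\label{nozero}
\end{align}
The first assertion follows from Lemma \ref{fibre}(i), because $F(e,Y)\to f-c$ in norm as $Y\to0$. If the second fails for arbitrarily small $r$, then, by the first, there are nonzero $Y_i\to0$ and $s_i\in U$ with $F(e,Y_i)(s_i)=0$. Passing to a subnet, we have $s_i\to t\in G$, and then $f(t)=c$. Eventually $t^{-1}s_i\in H$, and $g_i:=t^{-1}s_iN\to e$ in $Q$. By \eqref{equiv}, the points $(g_i,Y_i)\ne o$ are zeros of $h_t$ converging to $o$. This is impossible since $J_f(t)\ne0$, and the claim follows. Fix such an $r$.

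Next, we construct a smooth map $b:\Sigma_r\to(A_N^\sharp)^n$ such that
\begin{equation}\label{bezout}
 b\cdot F=1\qquad\text{and}\qquad b(gw)=R_gb(w)\quad(g\in Q,\ w\in\Sigma_r).
\end{equation}
Let $\abs Y=r$. By \eqref{nozero}, the components of $F(e,Y)$ have no common zero on $X=\sigma(A^\sharp)$, and so $a\cdot F(e,Y)=1$ for some $a\in(A^\sharp)^n$. Averaging over right translations by $N$, we may take $a\in(A_N^\sharp)^n$. A small perturbation gives $a\in(\Acal+\CC1)^n$ such that $\norm{1-a\cdot F(e,Y')}<1/2$ for all $Y'$ near $Y$. Using a finite smooth partition of unity on the sphere $\abs Y=r$, we obtain a smooth map $Y\mapsto a(Y)$, into a finite-dimensional subspace of $(\Acal+\CC1)^n$, such that $\norm{1-a(Y)\cdot F(e,Y)}<1/2$. The map $a(g,Y):=R_ga(Y)$ is smooth on $\Sigma_r$, and $\norm{1-a\cdot F}<1/2$ there. Thus $b:=(a\cdot F)^{-1}a$ satisfies \eqref{bezout}.

The maps $F$ and $b$ are equivariant for isometric actions, and $\overline{T_r}$ is compact modulo $Q$. So $F$ and $\mathrm dF$ are bounded on $\overline{T_r}$, and $b$ and $\mathrm db$ are bounded on $\Sigma_r$. Hence $\omega(b,F)$ is a bounded continuous form on $\Sigma_r$. Its coefficients lie in the ideal $A_N$ of $A_N^\sharp$, because those of $\mathrm dF_1$ do. By \eqref{equiv},
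\[
 \int_Q\abs{\psi(g,Y)}\dd g\le\norm{\tilde u(e,Y)}_E,
\]
so that $\psi$ is integrable on $T_r$ and on $\Sigma_r$. Therefore the Bochner integral
\[
 v:=\frac1{\gamma_n}\int_{\Sigma_r}\psi\,\omega(b,F)
\]
defines an element of $A$.

It remains to evaluate $v$ at $s\in G$. Evaluation is a character, and so
\[
 v(s)=\frac1{\gamma_n}\int_{\Sigma_r}\psi\,\omega(b_s,h_s),\qquad\text{where }b_s(w):=b(w)(s).
\]
By \eqref{equiv} and \eqref{far}, we have $\abs{h_s(g,Y)}>\delta$ on $\overline{T_r}$ unless $g$ lies in the image in $Q$ of the compact set $H\cap s^{-1}\overline U$. By \eqref{nozero}, the zeros of $h_s$ in $\overline{T_r}$ are the points $(g_k,0)$, where $g_k:=s^{-1}t_kN$ and $k$ runs over the indices with $s^{-1}t_k\in H$. The Jacobian is nonzero at these points, since $h_s(g_kw)=h_{t_k}(w)$ and $J_f(t_k)\ne0$. Thus Lemma \ref{residue} applies, and gives
\[
 v(s)=\sum_{k\colon s^{-1}t_k\in H}u(g_k)=(\Theta u)(s).
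\]
Hence $\Theta u=v\in A$.
\end{proof}

\begin{theorem}\label{open}
Let $G$ be a locally compact group, and let $A$ be a closed translation-invariant subalgebra of $B(G)$. Then the following are equivalent:
\begin{enumerate}
\item $G$ is open in $\sigma(A)$.
\item $A(G)\subseteq A$.
\end{enumerate}
\end{theorem}
\begin{proof}
(ii)$\Rightarrow$(i): This is in Lemma \ref{easy}.

(i)$\Rightarrow$(ii): Since $U$ was arbitrary in Lemma \ref{bump}, there is a net $(a_i)$ of nonnegative functions in $A\cap C_c(G)$, with integral $1$, whose supports shrink to $\set e$. Let $\Hcal$ be the set of $\xi\in L^2(G)$ such that $s\mapsto(\lambda(s)\xi\,|\,\zeta)$ belongs to $A$ for every $\zeta\in C_c(G)$. This is a closed subspace, and it is $\lambda$-invariant because $A$ is right translation-invariant. It contains each $\check a_i$, since
\[
 (\lambda(\cdot)\check a_i\,|\,\zeta)=\int_G\overline{\zeta(t)}\,L_{t^{-1}}a_i\dd t\in A .
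\]
So, for each $\xi\in C_c(G)$, it contains
\[
 \int_G\xi(t)\lambda(t)\check a_i\dd t=\xi*\check a_i=\int_Ga_i(t)R_t\xi\dd t,
\]
which converges to $\xi$ in $L^2(G)$. Thus $\Hcal=L^2(G)$, and $A(G)\subseteq A$.
\end{proof}

Together with Lemma \ref{easy}, this gives Taylor's theorem for all locally compact groups. The last assertion below answers \cite[Open problem 1]{LP}, without the Tauberian assumption made there.

\begin{corollary}\label{taylor}
A closed translation-invariant subalgebra $A$ of $B(G)$ satisfies $\sigma(A)=G$ if and only if
\[
 A(G)\subseteq A\subseteq\Rad A(G).
\]
In particular, $A(G)$ has no proper closed translation-invariant subalgebra with spectrum $G$. \qed
\end{corollary}

\section{Translations and characterisations of Fourier algebras}

\noindent In this section, we shall pass from subalgebras of $B(G)$ to abstract $F$-algebras. We begin with the case where a group is already present in the dual. The semigroup structure of the spectrum used in the proof goes back to Walter \cite{Walter75} for $B(G)$; see also \cite[Corollary 1.6]{Stokke}.

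\begin{proposition}\label{critical}
Let $A$ be a commutative $F$-algebra, and let $G$ be the set of its characters that are unitary in $A'$. Suppose that $G$ contains a subgroup $\Gamma$ of the unitary group that separates the elements of $A$. Then the following are equivalent:
\begin{enumerate}
\item $1$ is critical.
\item $G$ has nonempty interior in $\sigma(A)$.
\end{enumerate}
In this case, $G$ is a locally compact group, open in $\sigma(A)$, in which $\Gamma$ is dense. Moreover, $f\mapsto\hat f|_G$ is an isometric isomorphism of $A$ onto a closed translation-invariant subalgebra of $B(G)$ that contains $A(G)$.
\end{proposition}
\begin{proof}
We \emph{claim} that $X:=\sigma(A)\cup\set0$ is closed under products and adjoints. Define the module actions by $\pair{y}{x\cdot f}=\pair{yx}f=\pair x{f\cdot y}$. Evaluating on $\Gamma$ shows that $f\mapsto f\cdot u$ is multiplicative for $u\in\Gamma$, and so $\Gamma X\subseteq X$. Evaluating on $\Gamma$ again shows that $f\mapsto x\cdot f$ is multiplicative for $x\in X$, and so $XX\subseteq X$. In the same way, $\Gamma^*=\Gamma$ implies that the involution $f\mapsto f^*$ of the predual is multiplicative, so that $X^*=X$.

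Thus $G$ is a group, which acts on $\sigma(A)$ by homeomorphisms. If (ii) holds, then $G$ is open, and (i) follows because $1$ is the only positive unitary. Conversely, assume (i), and let $x_i\to1$ in $\sigma(A)$. Contractions that converge weakly to $1$ converge strongly, as do their adjoints. So the positive characters $x_i^*x_i$ and $x_ix_i^*$ converge to $1$, and eventually equal $1$. Hence $G$ is a neighbourhood of $1$.

Suppose that these conditions hold. Then $G$ is locally compact, being open in $\sigma(A)$, and it is a topological group, being a subgroup of the unitary group in the weak$^*$-topology. The inclusion $\pi:G\to A'$ is a continuous unitary representation whose range spans a weak$^*$-dense subspace. So $f\mapsto\hat f|_G$ identifies $A$ isometrically with $A_\pi$. By Theorem \ref{open}, $A(G)\subseteq A_\pi$. In particular, no nonzero element of $A(G)$ vanishes on $\Gamma$, and so $\Gamma$ is dense in $G$.
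\end{proof}

\begin{corollary}\label{group}
Let $A$ be a commutative semisimple $F$-algebra such that $G:=\sigma(A)$ is a subgroup of the unitary group of $A'$. Then $G$ is a locally compact group, and the Gelfand transform is an isometry onto a closed translation-invariant subalgebra of $B(G)$ with
\[
 A(G)\subseteq\widehat A\subseteq\Rad A(G).
\]
Moreover, $\widehat A=A(G)$ if and only if $A$ is Tauberian.
\end{corollary}
\begin{proof}
Apply Proposition \ref{critical} with $\Gamma=G$, and then Lemma \ref{easy}. The last assertion holds because $A(G)$ is the closure of $B(G)\cap C_c(G)$.
\end{proof}

Now let $A$ be an $F$-algebra that is a left translation-invariant algebra of functions on a group $\Omega$. Condition (iii) of \cite[Theorem 4.1]{LP} can be written as
\begin{equation}\label{control}
 \Big\Vert\sum_{i=1}^m\alpha_iL_{s_i}:A\to A\Big\Vert\le\Big\Vert\sum_{i=1}^m\alpha_i\eta(s_i)\Big\Vert\qquad(m\ge1,\ \alpha_i\in\CC,\ s_i\in\Omega).
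\end{equation}
Every nonzero closed translation-invariant subalgebra of $B(G)$ satisfies this with $\Omega=G$, since then $L_sf=f\cdot\eta(s)$. The next lemma is due to Lau and Pham. It is established within the proof of \cite[Theorem 4.1]{LP} but not stated separately, so we give a condensed version of their argument.

\begin{lemma}\label{product}
Suppose that \eqref{control} holds, and that $\eta(\Omega)$ is self-adjoint and contains $1$. Then $A'$ has a second W$^*$-algebra structure, with the same norm, identity, involution, and positive cone, in which $\eta(\Omega)$ is a subgroup of the unitary group.
\end{lemma}
\begin{proof}
By \eqref{control}, each $L_s$ is a contraction, and hence a surjective isometry. Choose $s_0$ with $\eta(s_0)=1$. Replacing the product of $\Omega$ by $(s,t)\mapsto ss_0^{-1}t$ replaces $L_s$ by $L_{s_0^{-1}}L_s$, and preserves \eqref{control}. So we may suppose that $\eta(e)=1$. Then $\eta(s)=L_s'(1)$ is unitary, by Kadison's theorem on isometries \cite{Kadison51}.

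Let $D$ be the norm-closed span of $\eta(\Omega)$. Since $L_s'\eta(t)=\eta(st)$, inequality \eqref{control} shows that $\eta(s)\bullet\eta(t):=\eta(st)$ extends to a product making $D$ a unital Banach algebra. The space $D$ is self-adjoint in $A'$. Its self-adjoint elements have real numerical range, since every state of $D$ extends to a state of $A'$. By the Vidav--Palmer theorem \cite[Theorem 38.14]{BD}, $(D,\bullet)$ is a C$^*$-algebra with the involution of $A'$. Each $\eta(s)$ is unitary in $D$ too, as both it and its inverse have norm $1$.

The inclusion $D\to A'$ is a unital contraction, and hence positive. Kadison's Schwarz inequality \cite{Kadison52}, applied to real and imaginary parts, shows that the sesquilinear map
\[
 q(x,y):=x\bullet y^*+y^*\bullet x-xy^*-y^*x
\]
satisfies $q(x,x)\ge0$ in $A'$. As $q(\eta(s),\eta(s))=0$ for all $s$, the Cauchy--Schwarz inequality gives $q=0$. So the inclusion is a Jordan $*$-homomorphism, as is its normal extension $D''\to A'$. By \cite{Stormer}, the kernel $I$ of this extension is an ideal, and the induced map $D''/I\to A'$ is isometric. Its range is weak$^*$-closed and contains $\eta(\Omega)$, so it is all of $A'$. We now transfer the product of the W$^*$-algebra $D''/I$ to $A'$. The positive cone is unchanged, being determined by the norm and the identity.
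\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $A$ be an $F$-algebra that is also an algebra of functions on a group $\Omega$. Suppose that:
\begin{enumerate}
\item each character of $A$ is evaluation at a point of $\Omega$;
\item $A$ is left translation-invariant and satisfies \eqref{control}.
\end{enumerate}
Then $G:=\sigma(A)$ has the structure of a locally compact group, and the Gelfand transform is an isometry onto a closed translation-invariant subalgebra of $B(G)$ with
\[
 A(G)\subseteq\widehat A\subseteq\Rad A(G).
\]
Conversely, each such subalgebra satisfies {\rm(i)} and {\rm(ii)} with $\Omega=G$.

Moreover, $\widehat A=A(G)$ if and only if $A$ is Tauberian. In particular, if $A$ is a Tauberian algebra on $\Omega$ for some topology on $\Omega$, then $A\cong A(G)$.
\end{theorem}
\begin{proof}
If $f,g\in A$ are normal states, then $\norm{fg}\le1=\pair1{fg}$, and so $fg$ is a normal state. It follows that $f\mapsto f^*$ is multiplicative, so that $\sigma(A)$ is self-adjoint. By (i), we have $\sigma(A)\subseteq\eta(\Omega)\subseteq\sigma(A)\cup\set0$. Hence Lemma \ref{product} applies, and $\sigma(A)=\eta(\Omega)$ is a group of unitaries for the new product. Corollary \ref{group} now gives the description of $\widehat A$ and the criterion for $\widehat A=A(G)$. The converse follows from Lemma \ref{easy} and the remark after \eqref{control}.

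Finally, if $A\subseteq C(\Omega)$, then $\eta:\Omega\to G$ is a continuous surjection. So $\hat f\in C_c(G)$ for each $f\in A\cap C_c(\Omega)$, which proves the last assertion.
\end{proof}

Condition (i) can be relaxed to one involving only the characters near $1$.

\begin{theorem}\label{local}
Let $A$ be an $F$-algebra that is also an algebra of functions on a group $\Omega$. Suppose that:
\begin{enumerate}
\item $\eta(\Omega)$ is self-adjoint and contains $1$, and $1$ is critical;
\item $A$ is left translation-invariant and satisfies \eqref{control}.
\end{enumerate}
Then $\eta(\Omega)$ is dense in an open subset $G$ of $\sigma(A)$ that has the structure of a locally compact group, and $f\mapsto\hat f|_G$ is an isometry onto a closed translation-invariant subalgebra of $B(G)$ containing $A(G)$. Conversely, each such subalgebra satisfies {\rm(i)} and {\rm(ii)} with $\Omega=G$.
\end{theorem}
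\begin{proof}
The change of product in Lemma \ref{product} preserves positivity, so Proposition \ref{critical} applies with $\Gamma=\eta(\Omega)$. For the converse, Lemma \ref{easy} shows that $1$ has a neighbourhood consisting of unitaries.
\end{proof}

The following strengthens \cite[Corollary 4.6]{LP}.

\begin{corollary}\label{hopf}
Let $A$ be the predual of a Hopf--von Neumann algebra. Suppose that $A$ is commutative and semisimple, and that $1$ is its only positive character. Then the conclusions of Corollary \ref{group} hold. In particular, $A$ is a Fourier algebra if and only if it is Tauberian.
\end{corollary}
\begin{proof}
The characters are the nonzero $x\in A'$ with $\Delta(x)=x\otimes x$, where $\Delta$ is the comultiplication. So $\sigma(A)\cup\set0$ is closed under products and adjoints. For $x\in\sigma(A)$, both $x^*x$ and $xx^*$ are positive characters, and hence equal $1$. Thus $\sigma(A)$ is a group of unitaries.
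\end{proof}

A classical example shows that the Tauberian condition is needed to single out $A(G)$.

\begin{example}\label{radical}
Arc length $\mu$ on the unit circle is a singular measure on $\RR^2$, and $\mu*\mu$ is absolutely continuous. So $\hat\mu\in\Rad A(\RR^2)\setminus A(\RR^2)$. The algebra $\Rad A(\RR^2)$ satisfies (i) and (ii) of Theorem \ref{main}. It is not Tauberian, and so is not isomorphic to any Fourier algebra.
\end{example}

\section{Dual semigroups, $L'$-inducing characters, and Fourier algebras}

\noindent We recall two notions from \cite{LP}, which originate in \cite{Walter74} and \cite{Rieffel}, respectively. A \emph{dual semigroup} of a Banach algebra $A$ is a semigroup of isometric automorphisms $T$ with
\[
 \norm{f-\zeta Tf}^2+\norm{f+\zeta Tf}^2\le4\norm f^2\qquad(f\in A,\ \zeta\in\TT).
\]
By \cite[Corollaries 5.8 and 5.9]{LP}, the group generated by a dual semigroup of an $F$-algebra is again a dual semigroup, and its elements $T_i$ satisfy
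\begin{equation}\label{dualnorm}
 \Big\Vert\sum_i\alpha_iT_i\Big\Vert=\Big\Vert\sum_i\alpha_iT_i'(1)\Big\Vert\qquad(\alpha_i\in\CC).
\end{equation}

A character of $A$ is \emph{noncommutative $L$-inducing} if it is the identity of some W$^*$-algebra structure on $A'$. It is \emph{noncommutative $L'$-inducing} if this structure can be chosen so that $\abs{fg}\le\abs f\abs g$ whenever $\pair\psi f=\norm f$ and $\pair\psi g=\norm g$ for some noncommutative $L$-inducing character $\psi$. Here absolute values and order are those of normal functionals. By \cite[Lemma 6.5]{LP} and its proof, when such a structure exists, the noncommutative $L$-inducing characters form a subgroup of its unitary group, and all of them are noncommutative $L'$-inducing.

The next result strengthens \cite[Theorems 5.14 and 6.6]{LP}.

\begin{theorem}\label{dual}
Let $A$ be a nonzero commutative semisimple Banach algebra. Then the following are equivalent:
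\begin{enumerate}
\item $A$ is an $F$-algebra with a dual semigroup that is transitive on $\sigma(A)$.
\item Every character of $A$ is noncommutative $L'$-inducing.
\item For some locally compact group $G$, the algebra $A$ is isometrically isomorphic to a closed translation-invariant subalgebra of $\Rad A(G)$ containing $A(G)$.
\end{enumerate}
The algebra $A$ is isometrically isomorphic to a Fourier algebra if and only if it satisfies these conditions and is Tauberian.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(iii): Let $\Omega$ be the opposite of the group generated by the dual semigroup. Regard $f\in A$ as the function $T\mapsto\pair1{Tf}$ on $\Omega$, so that $\eta(T)=T'(1)$. By transitivity, $\eta(\Omega)=\sigma(A)$, and so, by semisimplicity, $A$ is an algebra of functions on $\Omega$. We have $L_T=T$, and \eqref{dualnorm} gives \eqref{control}. Now apply Theorem \ref{main}.

(ii)$\Rightarrow$(iii): By the result just quoted, $\sigma(A)$ is a group of unitaries for some W$^*$-algebra structure on $A'$. So Corollary \ref{group} applies.

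(iii)$\Rightarrow$(i),(ii): Here $\sigma(A)=G$, and the arguments given for $A(G)$ in \cite{LP} apply. The left translations are transitive on $G$. They are module multiplications by unitaries, and so form a dual semigroup by the parallelogram law. Each character is unitary, and hence noncommutative $L$-inducing. If $f(s)=\norm f$ and $g(s)=\norm g$, then a single translation carries $f$, $g$, and $fg$ to their absolute values, so that $\abs{fg}=\abs f\abs g$. Thus $1$, and hence every character, is noncommutative $L'$-inducing.

The last assertion follows from Corollary \ref{group}.
\end{proof}

\begin{remark}
By Example \ref{radical}, the Tauberian condition is needed even when the dual semigroup is abelian. It should therefore be included among the hypotheses of \cite[Corollary 5.16]{LP}.
\end{remark}

One might hope that any transitive group of isometric automorphisms would suffice in Theorem \ref{dual}, and that isometric translations would suffice in Theorem \ref{main}. A finite version of Werner's convolution of functions and operators \cite{Werner} shows otherwise.

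\begin{example}\label{werner}
Let $V:=(\ZZ/3\ZZ)^2$ and $\epsilon:=\exp(2\pi\ii/3)$. The Weyl matrices $(W_s)_{s\in V}$ form a basis of $M_3(\CC)$ consisting of unitaries, with $W_sW_t=\epsilon^{s_1t_2-s_2t_1}W_{s+t}$. Set
\[
 \Omega:=V\times\set{\pm1},\qquad M:=\VN(V)\oplus M_3(\CC),\qquad\eta(s,\pm1):=(\lambda(s),\pm W_s).
\]
Since $\eta(\Omega)$ is a basis of $M$, the predual $A$ of $M$ is the space of all functions on $\Omega$. Writing $f(s,\pm1)=f_0(s)\pm f_1(s)$, we have $\norm f=\norm{f_0}_{A(V)}+\norm{f_1}_W$, where $\norm{f_1}_W$ is the norm of the functional $W_s\mapsto f_1(s)$ on $M_3(\CC)$.

For each character $\chi$ of $V$, the map $W_s\mapsto\chi(s)W_s$ is conjugation by some $W_t$. Hence $\norm{f_0g_1}_W\le\norm{f_0}_{A(V)}\norm{g_1}_W$. Also, transposition is isometric and $s\mapsto W_s\otimes W_s^{\mathsf T}$ is a unitary representation of $V$. Hence $\norm{f_1g_1}_{A(V)}\le\norm{f_1}_W\norm{g_1}_W$. So, under pointwise multiplication, $A$ is a commutative semisimple Tauberian $F$-algebra with spectrum $\Omega$.

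Since $W_tW_sW_t=W_{s+2t}$, the adjoint of translation by $(2t,\pm1)$ is the isometry $(x,y)\mapsto(\lambda(2t)x,\pm W_tyW_t)$. Thus all translations are isometric automorphisms of $A$. If $A\cong A(G)$, then $\abs G=18$, and $\VN(G)$ has a summand $M_3(\CC)$ by \cite{Kadison51}. But a group of order $18$ has an abelian subgroup of index $2$, so its irreducible representations have dimension at most $2$. Hence $A$ is not a Fourier algebra.
\end{example}

\section{Eberlein algebras and Fourier--Stieltjes algebras}\label{FS}

\noindent In \cite[Theorem 7.3]{LP}, Lau and Pham consider a conjugation-closed Eberlein $F$-algebra on a group $\Omega$ that satisfies \eqref{control}, with $\eta(\Omega)$ locally compact, self-adjoint, and containing $1$. They show that it lies between the reduced Fourier--Stieltjes algebra $B_r(G)$ and $B(G)$ for some $G$. Criticality of $1$ can replace both conjugation-closedness and local compactness.

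\begin{theorem}\label{eberlein}
Let $B$ be an $F$-algebra of functions on a group $\Omega$ that satisfies {\rm(i)} and {\rm(ii)} of Theorem \ref{local}, and is an Eberlein algebra on $\Omega$ for some topology. Then, for some locally compact group $G$, the algebra $B$ is isometrically isomorphic to a closed translation-invariant Eberlein subalgebra of $B(G)$ containing $B_r(G)$. In particular, $B\cong B(G)$ if $G$ is amenable. Conversely, each such subalgebra satisfies the hypotheses with $\Omega=G$.
\end{theorem}
\begin{proof}
Take $G$ from Theorem \ref{local}, which also gives the converse. If $\phi\in C(G)$ is an Eberlein function for $\widehat B|_G$, then $\phi\circ\eta$ is one for $B$, and so equals some $f\in B$. As $\eta(\Omega)$ is dense in $G$, we get $\phi=\hat f|_G$. Thus $\widehat B|_G$ is an Eberlein algebra on $G$.

A positive definite $\phi\in B_r(G)$ is a pointwise limit of positive definite functions $\phi_i\in A(G)\subseteq\widehat B|_G$, and $\norm{\phi_i}=\phi_i(e)\to\phi(e)$. So $\phi$ is an Eberlein function for $\widehat B|_G$. Since these functions span $B_r(G)$, the result follows.
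\end{proof}

Open problems 2 and $3'$ of \cite{LP} ask whether a closed translation-invariant Eberlein subalgebra of $B(G)$ must contain $A(G)$ when it separates points, and whether it must be conjugation-closed. Open problem 3 is the second question for discrete groups. To answer these, we use the spectral gap of $\SU(2)$ \cite{Drinfeld,BG}: \emph{there is a finitely supported probability measure $\nu$ on $\SU(2)$ such that $\sup_\tau\norm{\tau(\nu)}<1$, where $\tau$ runs over the nontrivial irreducible continuous unitary representations}. For compact groups, the link between such gaps and approximation by sums of translations is due to Chou, Lau, and Rosenblatt \cite{CLR}.

\begin{lemma}\label{gap}
Let $G$ be a connected Lie group with a closed subgroup $K$ isomorphic to $\SU(2)$, whose Lie algebra lies in no proper ideal of the Lie algebra of $G$. Then every weak$^*$-closed subalgebra $B$ of $B(G)$ is an Eberlein algebra on $G$.
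\end{lemma}
\begin{proof}
Regard the measure algebra $M(G)$ as a subalgebra of $B(G)'$, and let $D$ be the norm closure in $B(G)'$ of the finitely supported measures. Then $D$ is a subalgebra and a $B(G)$-submodule. We \emph{claim} that $L^1(G)\subseteq D$.

By the spectral gap, the convolution powers of $\nu$ converge in the norm of $B(G)'$ to the normalised Haar measure $m_K$ of $K$. So $D$ contains $u\,m_{K'}$ for every $u\in A(G)$ and every conjugate $K'$ of $K$. The Lie algebras of these conjugates span an ideal. Hence there are conjugates $K_1,\dots,K_l$ for which the product map $K_1\times\dots\times K_l\to G$ is a submersion near the identity. If $u\ge0$ has small support and $u(e)>0$, then $(u\,m_{K_1})*\dots*(u\,m_{K_l})\in D$ is a nonzero, positive, absolutely continuous measure with small support. So $D\cap L^1(G)$ contains an approximate identity for $L^1(G)$. Being closed and left translation-invariant, it is a left ideal of $L^1(G)$, and the claim follows. Consequently $C^*(G)\subseteq D$.

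Let $\phi$ be an Eberlein function for $B$. It is then one for $B(G)$, which is an Eberlein algebra by \cite[Corollaire 2.24]{Eymard}. So $\phi\in B(G)$. The inequality $\abs{\pair x\phi}\le C\norm{x|_B}$ extends by continuity from finitely supported measures to all $x\in D$. Thus $\phi$ vanishes on the annihilator of $B$ in $C^*(G)$, and so $\phi\in B$.
\end{proof}

\begin{theorem}\label{counter}
There exist a connected amenable Lie group $G$ and a unital, weak$^*$-closed, translation-invariant Eberlein subalgebra $B$ of $B(G)$ such that:
\begin{enumerate}
\item $\eta:G\to\sigma(B)$ is a homeomorphism onto its image;
\item $B$ is not conjugation-closed, and does not contain $A(G)$;
\item for no locally compact group $G_1$ is $B$ isometrically isomorphic to a closed translation-invariant subalgebra of $B(G_1)$ containing $A(G_1)$;
\item the weak$^*$-closure of $B$ in $B(G_d)$ is a translation-invariant subalgebra that is not conjugation-closed.
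\end{enumerate}
\end{theorem}
\begin{proof}
Give $\CC^2\times\TT$ the Heisenberg product
\[
 (z,\zeta)(z',\zeta'):=\big(z+z',\,\zeta\zeta'\exp(\ii\operatorname{Im}(z\,|\,z'))\big),
\]
and let $G:=(\CC^2\times\TT)\rtimes\SU(2)$. This group is amenable, and $\TT$ is central in it. An ideal containing $\mathfrak{su}(2)$ contains $[\mathfrak{su}(2),\CC^2]=\CC^2$, and then also $[\CC^2,\CC^2]$, the Lie algebra of $\TT$. So Lemma \ref{gap} applies to $G$. Set
\[
 B:=\Big\{f\in B(G)\colon\int_\TT f(s\zeta)\zeta^k\dd\zeta=0\quad(s\in G,\ k\ge1)\Big\},
\]
where $\mathrm d\zeta$ is normalised Haar measure. The condition says that each $\zeta\mapsto f(s\zeta)$ is in the disc algebra, so $B$ is a unital translation-invariant subalgebra. It is the annihilator of the subsets $L^1(G)*(\zeta^k\dd\zeta)$, $k\ge1$, of $L^1(G)$. Hence it is weak$^*$-closed, and so Eberlein.

Take $\varphi\in C_c^\infty(\CC^2)$ with $\varphi(0)=1$, and put $v(z,\zeta,g):=\zeta\varphi(z)$. Both $v$ and $\bar v$ lie in $C_c^\infty(G)\subseteq A(G)$. We have $v\in B$ and $\bar v\notin B$, which proves (ii).

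The algebra $B$ contains $A(G/\TT)$ and the translates of $v$, and so $\eta$ is injective. If $\eta(s_i)\to\eta(s)$, then $s_i\TT\to s\TT$. So $(s_i)$ eventually lies in a compact set, and injectivity gives $s_i\to s$. This proves (i).

For $0<r<1$, let $x_r(f)$ be the value at $r$ of the holomorphic extension of $f|_\TT$. Then $x_r$ is a character of $B$. It is positive, since $x_r=\sum_{k\ge0}r^kp_k$, where the $p_k\in B'$ are the spectral projections of the representation $\eta|_\TT$. We have $x_r(v)=r$, and $x_r\to1$ as $r\to1$. So $1$ is not critical, and, by Proposition \ref{critical}, the unitary characters have empty interior in $\sigma(B)$. Surjective linear isometries between unital C$^*$-algebras preserve unitaries \cite{Kadison51}, and so (iii) follows from Lemma \ref{easy}.

Finally, multiplication in $B(G_d)$ is separately weak$^*$-continuous, so the weak$^*$-closure $\widetilde B$ of $B$ is a translation-invariant subalgebra. Each $\phi\in\widetilde B$ vanishes on the kernel of the $*$-homomorphism $C^*(G_d)\to B'$ that extends $\eta$. Therefore $\abs{\sum_i\alpha_i\phi(s_i)}\le\norm\phi\norm{\sum_i\alpha_i\eta(s_i)}$. So each $\phi\in\widetilde B\cap C(G)$ is an Eberlein function for $B$, and lies in $B$. Hence $v\in\widetilde B$ and $\bar v\notin\widetilde B$, which proves (iv).
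\end{proof}

\begin{remark}
By (i), the algebra $B$ satisfies every hypothesis of \cite[Theorem 7.3]{LP} except conjugation-closedness, and by (iii) it fails the conclusion. On the other hand, a weak$^*$-closed translation-invariant subalgebra of $B(G_d)$ that separates points contains $B_r(G_d)$ \cite[Lemma 3.14]{LP}. So $\widetilde B$ is an algebra covered by Theorem \ref{eberlein} that is not conjugation-closed.
\end{remark}

\section{Further remarks and open problems}

\noindent Like the corresponding results of \cite{LP}, Theorem \ref{eberlein} singles out $B(G)$ only for amenable $G$, and we have not removed this restriction. For characterisations of $B_r(G)$ when $G$ is discrete, see \cite{LP18}.

\begin{problem}
Which commutative semisimple Tauberian $F$-algebras have a group of isometric automorphisms that is transitive on the spectrum?
\end{problem}

Example \ref{werner} shows that this class is larger than that of the Fourier algebras, and suggests that projective representations will enter into the answer.

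\begin{problem}
Can the cohomology of $\sigma(B(G))$ be expressed in terms of the locally compact subgroups of this semigroup?
\end{problem}

For abelian $G$, Taylor obtained such a description from his theory of critical points \cite{Taylor73}. Proposition \ref{critical} applies to $z\cdot B(G)$ for each central projection $z\in\sigma(B(G))$, but a general answer would also have to treat projections that are not central.

\end{document}
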